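\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\err}{err}

\title{The structure of sets avoiding restricted progressions\\ and other product relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime, let $2\le k\le p$, and let $Z_0=\{0,1,\dots,k-1\}$. We prove that if $E_1,\dots,E_k\subset\F_p^n$ span few $k$-term progressions with common difference in $Z_0^n$, then after deleting a set of small density from each $E_j$ no progression has common difference in $Z_0^I\times\F_p^{I^c}$, for some set $I$ of boundedly many coordinates. This fails for every non-empty set $Z_0$ of size less than $k$. In particular we obtain a removal lemma for restricted progressions of every length. We also determine all relations, of any arity, whose powers can be avoided only by sets essentially contained in avoiding sets of bounded dimension. This solves a problem of Karam and Keevash.
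\end{abstract}

\section{Introduction}

A recurring theme in additive combinatorics is that dense sets can lack a pattern only for a robust reason. For example, the arithmetic removal lemma \cite{Green,KSV,Shapira} says that subsets of $\F_p^n$ spanning few arithmetic progressions can be made to span none by deleting few elements.

We consider patterns that are imposed one coordinate at a time. Given finite sets $X_1,\dots,X_k$ and a relation $R\subset X_1\times\dots\times X_k$, we say that sets $E_j\subset X_j^n$ \emph{avoid} $R^n$ if there are no $z^j\in E_j$ with $(z^1_i,\dots,z^k_i)\in R$ for all $i\in[n]$. When $R$ is the edge set of a connected non-bipartite graph, Dinur, Friedgut and Regev \cite{DFR,FR} showed that independent sets in $R^n$ are explained by boundedly many coordinates, and proved a removal lemma. Using work of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}, Karam and Keevash \cite{KK} obtained a structure theorem of this kind for sets whose sumset avoids a cube $Z_0^n$. They asked for a characterisation of the binary relations admitting such a theorem, and in particular about relations defined by latin squares.

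Progressions whose common difference is restricted to a cube are much less well understood. H\k{a}z\l{}a \cite{Hazla} asked whether a removal lemma holds in every product space with uniform marginals. He proved one for progressions with difference in $\{0,1\}^n$, under the assumption that the sets are invariant under all permutations of coordinates. For three-term progressions, density bounds were obtained in \cite{BKM,BKLM6,CFP}. Bhangale, Khot, Liu and Minzer \cite{BKLMcount} recently proved a counting lemma for three-term progressions with difference in $\{0,1,2\}^n$.

To see what changes with the length, write
\[ D(E_1,\dots,E_k)=\{d\in\F_p^n:\text{ for some }x\text{ we have }x+(j-1)d\in E_j\text{ for all }j\in[k]\}. \]
For $k=2$ this is $E_2-E_1$. The theorem of \cite{KK} says that if it misses $Z_0^n$, where $|Z_0|\ge2$, then after small deletions it misses a cylinder $Z_0^I\times\F_p^{I^c}$ with $I$ bounded, and this describes the sets themselves. For $k\ge3$ there is no such description of the sets, since suitable level sets of any polynomial of degree $k-2$ span no progression at all. We will show that the statement about the set of differences nevertheless survives.

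\subsection{Results}

A \emph{Hilbert cube of dimension $r$} in $\F_p$ is a set $b+\{0,a_1\}+\dots+\{0,a_r\}$, where the $a_i$ are non-zero but need not be distinct. Thus $\{0,1,\dots,k-1\}$ is a Hilbert cube of dimension $k-1$.

\begin{theorem}\label{thm:ap}
Let $p$ be a prime, let $2\le k\le p$, and let $Z_0\subset\F_p$ contain a Hilbert cube of dimension $k-1$. For every $\e>0$ there exist $C,\delta>0$ such that the following holds for all $n$. Suppose that $E_1,\dots,E_k\subset\F_p^n$, and that at most a proportion $\delta$ of the pairs $(x,d)\in\F_p^n\times Z_0^n$ satisfy $x+(j-1)d\in E_j$ for all $j\in[k]$. Then there exist $I\subset[n]$ with $0<|I|<C$ and subsets $F_j\subset E_j$ such that
\[ |E_j\setminus F_j|\le\e p^n\text{ for all }j\in[k],\qquad D(F_1,\dots,F_k)\cap(Z_0^I\times\F_p^{I^c})=\emptyset. \]
\end{theorem}

The conclusion is false whenever $1\le|Z_0|<k$ (Example \ref{ex:small}), so for intervals the hypothesis is best possible. The case $k=2$ recovers the theorem of \cite{KK} for two summands and prime modulus. As the cylinder contains $Z_0^n$, Theorem \ref{thm:ap} answers H\k{a}z\l{}a's question for these progressions, of every length and with no symmetry assumption. Taking $k=3$, $Z_0=\{0,1,2\}$ and all the sets equal recovers the counting lemma of \cite{BKLMcount}.

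We prove the theorem for general translation-invariant linear patterns. For $c\in\F_p^m$ and $d=(d_1,\dots,d_m)\in(\F_p^n)^m$ we write $c\cdot d=\sum_tc_td_t$.

\begin{theorem}\label{thm:linear}
Let $p,k,Z_0,\e$ be as in Theorem \ref{thm:ap}, and let $c_1,\dots,c_k\in\F_p^m$ be distinct. There exist $C,\delta>0$ such that the following holds for all $n$. Suppose that $E_1,\dots,E_k\subset\F_p^n$, and that at most a proportion $\delta$ of the pairs $(x,d)\in\F_p^n\times(Z_0^n)^m$ satisfy $x+c_j\cdot d\in E_j$ for all $j$. Then there exist $I\subset[n]$ with $0<|I|<C$ and $F_j\subset E_j$ with $|E_j\setminus F_j|\le\e p^n$, such that no $x\in\F_p^n$ and $d\in(Z_0^I\times\F_p^{I^c})^m$ satisfy $x+c_j\cdot d\in F_j$ for all $j$.
\end{theorem}

Next we determine when the sets themselves have a bounded-dimensional description. Let $k\ge2$ and fix a probability measure $\pi_j$ of full support on each $X_j$; in \cite{KK} these are uniform. We say that $R$ has the \emph{junta property} if for every $\e>0$ there is $C$ such that, for all $n$ and all $E_1,\dots,E_k$ avoiding $R^n$, there are $I\subset[n]$ with $0<|I|<C$ and $E_j'\subset X_j^I$ satisfying
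\begin{equation}\label{eq:junta}
\pi_j^n\big(E_j\setminus(E_j'\times X_j^{I^c})\big)\le\e\text{ for all }j\in[k],\qquad E_1',\dots,E_k'\text{ avoid }R^I.
\end{equation}
A \emph{coupling} is a distribution on $X_1\times\dots\times X_k$ with marginals $\pi_1,\dots,\pi_k$. As in \cite{BKLM6}, an \emph{embedding} of $R$ into an abelian group $G$ consists of maps $\sigma_j:X_j\to G$, not all constant, with $\sum_j\sigma_j(x_j)=0$ for all $x\in R$.

\begin{theorem}\label{thm:class}
A relation $R$ has the junta property if and only if one of the following holds.
\begin{enumerate}[(i)]
\item No coupling has support contained in $R$.
\item Some coupling has support equal to $R$, and $R$ has no embedding into an abelian group.
\end{enumerate}
\end{theorem}

For two sets, which is the setting of the problem in \cite{KK}, the answer depends on a single number. Let $\beta(R)$ be the maximum of $\pi_1(A)+\pi_2(B)$ over non-empty $A,B$ with $(A\times B)\cap R=\emptyset$, or $0$ if there is no such pair. It was shown in \cite{KK} that $\beta(R)>1$ is sufficient.

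\begin{corollary}\label{cor:two}
A relation $R\subset X_1\times X_2$ has the junta property if and only if $\beta(R)\neq1$. For a latin square $f$, a non-empty set $Z_0$ of its symbols and uniform measures, the relation $f^{-1}(Z_0)$ has the junta property if and only if it is connected as a bipartite graph.
\end{corollary}

Section \ref{sec:relations} proves Theorem \ref{thm:class}, using a martingale inequality that is needed again later. Section \ref{sec:linear} proves Theorem \ref{thm:linear}, whose case $m=1$, $c_j=j-1$ is Theorem \ref{thm:ap}. The main new tool there is an inverse theorem for the Gowers norms of random restrictions (Theorem \ref{thm:inverse}). Section \ref{sec:further} describes what remains open.

\subsection{Notation and conventions}

We write $x_I$ for the restriction of $x$ to $I$, and $e(t)=\exp(2\pi it/p)$. A $\mu_\gamma$-random set contains each available element independently with probability $\gamma$. If $P$ is a coupling, $z=(z^1,\dots,z^k)$ denotes a sample from $P^n$, so that $z^j$ has law $\pi_j^n$.

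On a power of a finite probability space we set $T_\rho g(x)=\E g(x')$, where $x'$ is obtained from $x$ by resampling a $\mu_{1-\rho}$-random set of coordinates. We use hypercontractivity \cite[Chapter 10]{OD} in the following form: for $0<\rho<1$ there are $1<r<2<q\le3$, independent of $n$, with $\|T_\rho g\|_q\le\|g\|_2$ and $\|T_\rho g\|_2\le\|g\|_r$.

To avoid hierarchies of constants we take limits of sequences of counterexamples along a non-principal ultrafilter. The resulting ultraproducts carry Loeb measure, and we call them \emph{limit spaces}. Every bounded measurable function on a limit space is almost everywhere the limit of a uniformly bounded sequence of functions, so our averaging operators and inequalities pass to the limit. A \emph{bounded} set of coordinates is a limit of sets of a fixed finite size, and a \emph{limit polynomial} is a limit of polynomials of bounded degree. We suppress the index of the sequence.

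\section{Arbitrary relations}\label{sec:relations}

We first prove a lower bound for products of noise-stable functions. We then combine it with a theorem of Bhangale, Khot, Liu and Minzer to treat case (ii) of Theorem \ref{thm:class}. The remaining cases are settled by explicit constructions.

\subsection{Stable functions and a lower bound}

A bounded measurable function $g$ on a limit space is \emph{stable} if $\|g-T_\rho g\|_2\to0$ as $\rho\to1$, or equivalently if $\E|g(x)-g(x')|^2\to0$. Stable functions form an algebra closed under conjugation and bounded $L^2$-limits. They are therefore exactly the bounded functions measurable with respect to some $\sigma$-algebra $\cL$. They include all functions of a bounded set of coordinates, and $T_\rho g$ for every bounded $g$ and $\rho<1$.

The next lemma is a discrete relative of the Gaussian reverse H\"older inequality of Chen, Dafnis and Paouris \cite{CDP}. Its point is that the exponent $K$ does not depend on how stable the functions are.

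\begin{lemma}\label{lem:hit}
Let $P$ be a coupling whose support $R$ has no embedding into $\R$. There is an integer $K\ge3$ such that the following holds for every $\eta>0$ and all finite families $\mathcal G_j$ of stable $[0,1]$-valued functions on the limit spaces $X_j^n$. There are a non-empty bounded set $I$ and, for each $g\in\mathcal G_j$, a function $\err_g:X_j^I\to[0,\infty)$ of mean at most $\eta$, such that for all $g_j\in\mathcal G_j$ and $y\in R^I$ we have
\[ \E\Big[\prod_jg_j(z^j)\,\Big|\,z_I=y\Big]\ge\prod_j\E[g_j\mid x_I=y^j]^K-\sum_j\err_{g_j}(y^j). \]
\end{lemma}

\begin{proof}
As there is no embedding into $\R$, compactness gives $\kappa>0$ such that
\[ \Var_P\Big(\sum_j\phi_j(x_j)\Big)\ge\kappa\sum_j\Var\phi_j \]
for all $\phi_j:X_j\to\R$. Fix an integer $K\ge\max(3,1/\kappa)$ and put $\Psi(v)=\prod_jv_j^K$ on $[0,1]^k$. If the $\phi_j$ have mean zero and all $v_j>0$, then the second-order Taylor term of $\Psi(v+\phi)$ has expectation
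\[ \frac{\Psi(v)}2\Big(K^2\,\E\Big(\sum_j\frac{\phi_j}{v_j}\Big)^2-K\sum_j\E\frac{\phi_j^2}{v_j^2}\Big)\ge0. \]
By continuity this expectation is non-negative for all $v\in[0,1]^k$. So whenever $v+\phi$ takes values in $[0,1]^k$ we have
\begin{equation}\label{eq:taylor}
\E\Psi(v+\phi)\ge\Psi(v)-C_0\sum_j\E|\phi_j|^3,
\end{equation}
where $C_0$ depends only on $K$ and $k$.

Suppose first that $n$ is finite and that every $g$ has the form $T_\rho g^*$, with $0\le g^*\le1$ and $\rho<1$ fixed. Let $L_i$ be the operator that subtracts the average over coordinate $i$, and put $w_i(g)=\|L_iT_{\sqrt\rho}\,g^*\|_2^2$. By the Efron--Stein decomposition, $\sum_iw_i(g)\le\max_tt\rho^t$. For a small $\tau>0$, let $I$ consist of the coordinate $1$ and all $i$ with $w_i(g)>\tau$ for some $g$. Its size is bounded independently of $n$.

Condition on $z_I=y$ and reveal the other coordinates one at a time. The conditional expectations of $g_j(z^j)$ form a martingale. Given the past, its increment $\phi_i(g_j)$ at coordinate $i$ is a mean-zero function of $z_i^j$. Applying \eqref{eq:taylor} at each step, and finally $\prod_jg_j\ge\Psi(g_1,\dots,g_k)$, gives the required inequality with
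\[ \err_g(y^j)=C_0\sum_{i\notin I}\E\big[|\phi_i(g)|^3\mid x_I=y^j\big]. \]
Now $|\phi_i(g)|\le1$, and $\phi_i(g)$ is a conditional expectation of $L_ig$. Hypercontractivity for $T_{\sqrt\rho}$ gives $\E|\phi_i(g)|^3\le\|L_ig\|_q^q\le w_i(g)^{q/2}$. Hence $\E\err_g\le C_0\tau^{q/2-1}\max_tt\rho^t$, which is at most $\eta/2$ for small $\tau$.

For general stable functions, choose $\rho$ with $\|g-T_\rho g\|_1\le\eta/(2K+2)$ for every $g$. Apply the limit of the above to the functions $T_\rho g$, and add $(K+1)\E[|g-T_\rho g|\mid x_I]$ to the error term.
\end{proof}

\subsection{Relations with no embedding}

We use the following result, in which degree means Efron--Stein degree. It is stated by its authors for $k\ge3$; the case $k=2$ follows by adding a one-letter alphabet.

\begin{theorem}[Bhangale, Khot, Liu and Minzer \cite{BKLM7}]\label{thm:bklm}
Let $P$ be a coupling whose support has no embedding into an abelian group. For every $\e>0$ there are $D,\delta>0$ such that, if $|f_j|\le1$ and $|\E\prod_jf_j(z^j)|\ge\e$, then $|\langle f_1,L\rangle|\ge\delta$ for some $L$ of degree at most $D$ with $\|L\|_2\le1$.
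\end{theorem}

The conclusion implies $\langle f_1,T_{1/2}f_1\rangle\ge2^{-D}\delta^2$. We deduce a robust form of the junta property.

\begin{proposition}\label{prop:noembed}
Let $P$ be a coupling whose support $R$ has no embedding into an abelian group. For every $\e\in(0,1)$ there are $C,\delta>0$ such that, if $P^n(E_1\times\dots\times E_k)\le\delta$, then \eqref{eq:junta} holds for some $I$ with $0<|I|<C$ and some $E_j'\subset X_j^I$.
\end{proposition}

\begin{proof}
Otherwise, take a limit of counterexamples with $C\to\infty$ and $\delta\to0$, and put $f_j=\E[1_{E_j}\mid\cL]$. Then $h_j=1_{E_j}-f_j$ is orthogonal to the stable function $T_{1/2}h_j$. By Theorem \ref{thm:bklm} we may replace each $1_{E_j}$ by $f_j$ in turn, which gives $\E\prod_jf_j(z^j)=0$.

Apply Lemma \ref{lem:hit} with $\mathcal G_j=\{f_j\}$ and
\begin{equation}\label{eq:eta}
\sqrt\eta=(\e/2)^{Kk}/(3k).
\end{equation}
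Let $E_j'$ be the set of $y^j\in X_j^I$ with $\E[f_j\mid x_I=y^j]\ge\e/2$ and $\err_{f_j}(y^j)\le\sqrt\eta$. As $x_I$ is $\cL$-measurable, the part of $E_j$ outside $E_j'\times X_j^{I^c}$ has measure at most $\e/2+\sqrt\eta<\e$.

If some $y\in R^I$ lay in $\prod_jE_j'$, then the event $z_I=y$ would have positive probability. On it $\prod_jf_j(z^j)$ would have mean at least $(\e/2)^{Kk}-k\sqrt\eta>0$, which is impossible. So \eqref{eq:junta} holds for almost all of our counterexamples, a contradiction.
\end{proof}

\subsection{The remaining relations}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Condition (ii) is sufficient by Proposition \ref{prop:noembed}. Let $\mathcal K\subset\bigoplus_j\R^{X_j}$ be the convex hull of the points $(1_{x_1},\dots,1_{x_k})$ with $x\in R$, and let $\pi=(\pi_1,\dots,\pi_k)$. Some coupling is supported inside $R$ exactly when $\pi\in\mathcal K$. Some coupling has support equal to $R$ exactly when $\pi$ lies in the relative interior of $\mathcal K$.

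Suppose that (i) holds. Separating $\pi$ from $\mathcal K$ gives mean-zero functions $w_j:X_j\to\R$ with $\sum_jw_j(x_j)\ge1$ on $R$. The sets $\{y\in X_j^t:\sum_iw_j(y_i)<t/k\}$ avoid $R^t$, and they have measure at least $1-\e$ for some $t=t(\e)$. For $n\ge t$ we take these sets and $I=[t]$. For $n<t$ we take $I=[n]$ and $E_j'=E_j$. So $R$ has the junta property.

Now suppose that neither condition holds, and let $P$ be a coupling supported inside $R$. We will find $c>0$ and sets $E_j$ avoiding $R^n$ such that, for any $C$ and all large $n$, each $E_j$ has conditional measure at least $c$ whenever fewer than $C$ coordinates are fixed. This suffices. Indeed, sets $E_j'$ as in \eqref{eq:junta} would have measure at least $1-\e/c$, so for $\e<c/k$ a sample from $P^I$ would lie in $\prod_jE_j'$ with positive probability.

If $\pi$ is on the relative boundary of $\mathcal K$, a supporting hyperplane gives mean-zero functions $w_j$, not all zero, with $\sum_jw_j(x_j)\ge0$ on $R$. Put
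\begin{equation}\label{eq:half}
E_j=\Big\{x\in X_j^n:\sum_iw_j(x_i)<0\Big\}\text{ if }w_j\ne0,\qquad E_j=X_j^n\text{ if }w_j=0.
\end{equation}
These sets avoid $R^n$, and the central limit theorem allows $c=1/3$.

Otherwise $R$ has an embedding $(\sigma_j)$ into some $G$, say with $\sigma_1$ non-constant. Finitely generated abelian groups are residually finite, so we may take $G$ finite. Let $H_j$ be the subgroup generated by the differences of values of $\sigma_j$. For each $n$ the sum $\sum_i\sigma_j(x_i)$ lies in a single coset of $H_j$. It is asymptotically uniform on that coset, even after boundedly many coordinates are fixed. As $H_1\neq0$, we can choose $a_j$ in these cosets with $\sum_ja_j\ne0$. We take $E_j=\{x:\sum_i\sigma_j(x_i)=a_j\}$ and $c=1/(2|G|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By the weighted form of Hall's theorem, (i) is equivalent to $\beta(R)>1$.

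If $\beta(R)<1$, then Hall's condition survives subtracting from $\pi_1,\pi_2$ the marginals of a small multiple of the counting measure on $R$. So some coupling has support $R$. If there were an embedding, then $\sigma_1$ and $-\sigma_2$ would have the same non-degenerate law. For any value $a$ of $\sigma_1$, the sets $\{\sigma_1=a\}$ and $\{\sigma_2\ne-a\}$ would show $\beta(R)\ge1$. Thus (ii) holds.

If $\beta(R)=1$ is attained by $A,B$, then $1_A(x_1)+1_B(x_2)-1=0$ almost surely under every coupling supported inside $R$. So (ii) fails, as does (i).

Finally, a latin square gives a regular bipartite graph, so the uniform measure on its edges is a coupling. Such a graph has an embedding exactly when it is disconnected.
\end{proof}

\section{Progressions and other linear patterns}\label{sec:linear}

We start by showing that $Z_0$ must have at least $k$ elements in Theorem \ref{thm:ap}.

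\begin{example}\label{ex:small}
Let $1\le|Z_0|<k\le p$. There is $\alpha\in\mathbb C^k$, with some entry equal to $1$, such that $\sum_j\alpha_je((j-1)d)=0$ for all $d\in Z_0$. Put $w_j(x)=\operatorname{Re}(\alpha_je(x))$ and define $E_j$ by \eqref{eq:half}. Then $D(E_1,\dots,E_k)$ misses $Z_0^n$.

Given a bounded set $I$, choose $x\in\F_p^n$ and $d\in Z_0^I\times\F_p^{I^c}$ uniformly. Each term of the progression is uniform, and the terms are pairwise independent outside $I$. By the multivariate central limit theorem, the progression lies in $\prod_jE_j$ with probability at least $2^{-k}-o(1)$. Deleting sets of density $\e<2^{-k}/k$ cannot destroy all of these progressions.
\end{example}

For the rest of the section we fix the data of Theorem \ref{thm:linear}. We let $(x,d)$ be uniform on $\F_p^n\times(Z_0^n)^m$ and put $z^j=x+c_j\cdot d$. Thus $z$ has law $P^n$ for a coupling $P$ with uniform marginals, whose support we call $R$.

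\subsection{Reducing to polynomial level sets}

For $S\subset[n]$ we view $\F_p^S$ as a subspace of $\F_p^n$ and call its cosets \emph{cells}. Writing $\Delta_hf(x)=f(x+h)\overline{f(x)}$, we define
\[ \|f\|_{s,\gamma}^{2^s}=\E_{S\sim\mu_\gamma}\ \E_{x\in\F_p^n}\ \E_{h_1,\dots,h_s\in\F_p^S}\ \Delta_{h_1}\cdots\Delta_{h_s}f(x). \]
This is the average of the $2^s$th power of the Gowers $U^s$ norm of $f$ on a random cell. Note that $\|f\|_{1,\gamma}^2=\langle f,T_{1-\gamma}f\rangle$.

The proof of Theorem \ref{thm:linear} has three ingredients. The first is that these norms control the pattern.

\begin{lemma}\label{lem:control}
There is $\gamma\in(0,1)$, independent of $n$, such that $|\E\prod_jf_j(z^j)|\le\min_j\|f_j\|_{k-1,\gamma}$ whenever all $|f_j|\le1$. Moreover, $R$ has no embedding into $\R$.
\end{lemma}

The second says that polynomial structure on random cells comes from one global polynomial, up to a noise-stable factor. For characters and product functions, theorems of this type are due to Bhangale, Khot, Liu and Minzer \cite{BKM4,BKLM6}, who call them restriction inverse theorems.

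\begin{theorem}\label{thm:inverse}
Let $0\le s<p$ and $\gamma,\e\in(0,1)$. There are $\gamma',\delta\in(0,1)$ such that the following holds for all $n$. If $f:\F_p^n\to\mathbb C$ satisfies $|f|\le1$ and $\|f\|_{s+1,\gamma}\ge\e$, then $\|f\,e(-Q)\|_{1,\gamma'}\ge\delta$ for some polynomial $Q$ of degree at most $s$.
\end{theorem}

The third says that suitable polynomials are distributed on restricted patterns just as on unrestricted ones. For the unrestricted theory, and its use in proving removal lemmas, see \cite{BFHHL}.

\begin{proposition}\label{prop:equi}
Given finitely many limit polynomials of degree at most $k-2$, there is a finite tuple $\Theta=(\Theta_1,\dots,\Theta_r)$ of limit polynomials of degree at most $k-2$ with the following properties.
\begin{enumerate}[(i)]
\item The given polynomials are measurable with respect to $\sigma(\Theta)\vee\cL$.
\item The vector $(\Theta(z^j))_{j\in[k]}$ is independent of the $\sigma$-algebra generated by all stable functions of $z^1,\dots,z^k$. It takes with positive probability every value $(\Theta(x'+c_j\cdot d'))_{j\in[k]}$ with $x'\in\F_p^n$ and $d'\in(\F_p^n)^m$.
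\item Let $I$ be bounded, and condition on an event of positive probability of the form $\{z_I=y\text{ and }\Theta(z^j)=a_j\text{ for all }j\}$. Then each $z^j$ is uniform on $\{x:x_I=y^j,\ \Theta(x)=a_j\}$.
\end{enumerate}
\end{proposition}

We deduce the theorem from these statements before proving them.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume $\e<1$. Suppose that the theorem fails, and take a limit of counterexamples with $C\to\infty$ and $\delta\to0$. Let $\mathcal Z$ be the $\sigma$-algebra generated by all limit polynomials of degree at most $k-2$. Put $f_j=\E[1_{E_j}\mid\mathcal Z\vee\cL]$ and $h_j=1_{E_j}-f_j$.

For every such polynomial $Q$, the function $h_je(-Q)$ is orthogonal to all stable functions, so $\|h_je(-Q)\|_{1,\gamma'}=0$ for all $\gamma'\in(0,1)$. Theorem \ref{thm:inverse} gives $\|h_j\|_{k-1,\gamma}=0$, and then Lemma \ref{lem:control} gives
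\begin{equation}\label{eq:null}
\E\prod_jf_j(z^j)=0.
\end{equation}

Let $K$ be given by Lemma \ref{lem:hit}, and define $\eta$ by \eqref{eq:eta}. By Proposition \ref{prop:equi}(i) we can choose $\Theta$ so that $f_j'=\E[f_j\mid\sigma(\Theta)\vee\cL]$ satisfies $\|f_j-f_j'\|_1\le\eta$ for all $j$. Write $f_j'(x)=g_{j,\Theta(x)}(x)$, where the functions $g_{j,a}$ for $a\in\F_p^r$ are stable and $[0,1]$-valued. Apply Lemma \ref{lem:hit} to these functions to obtain a bounded set $I$.

Write $\E[\,\cdot\mid a,y]$ for conditioning on $\Theta(x)=a$ and $x_I=y$. Call the pair $(a,y)$ \emph{$j$-good} if it has positive probability and
\[ \E[g_{j,a}\mid x_I=y]\ge\e/2,\qquad \err_{g_{j,a}}(y)\le\sqrt\eta,\qquad \E\big[|f_j-f_j'|\mid a,y\big]\le\sqrt\eta. \]
Let $F_j$ be the set of $x\in E_j$ for which $(\Theta(x),x_I)$ is $j$-good.

By (ii), $\Theta$ is independent of $\cL$, and in particular of $x_I$. So by Markov's inequality each of the last two conditions fails with probability at most $\sqrt\eta$. If only the first condition fails, then
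\[ \E[1_{E_j}\mid a,y]=\E[f_j\mid a,y]\le\E[g_{j,a}\mid x_I=y]+\sqrt\eta\le\e/2+\sqrt\eta. \]
Hence $E_j\setminus F_j$ has measure at most $\e/2+3\sqrt\eta<\e$.

The sets $F_j$ are limits of subsets of the original sets. As these were counterexamples, there are $x'$ and $d'\in(Z_0^I\times\F_p^{I^c})^m$ with $x'+c_j\cdot d'\in F_j$ for all $j$. Let $(a_j,y^j)$ be the $j$-good pair of the $j$th of these points. Then $y\in R^I$, so by (ii) the event
\[ \mathcal E=\{z_I=y\text{ and }\Theta(z^j)=a_j\text{ for all }j\} \]
has positive probability. By (ii) and Lemma \ref{lem:hit},
\[ \E\Big[\prod_jf_j'(z^j)\,\Big|\,\mathcal E\Big]=\E\Big[\prod_jg_{j,a_j}(z^j)\,\Big|\,z_I=y\Big]\ge(\e/2)^{Kk}-k\sqrt\eta. \]
By (iii), $\E[|f_j-f_j'|(z^j)\mid\mathcal E]\le\sqrt\eta$ for each $j$. Therefore
\[ \E\Big[\prod_jf_j(z^j)\,\Big|\,\mathcal E\Big]\ge(\e/2)^{Kk}-2k\sqrt\eta>0, \]
contradicting \eqref{eq:null}.
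\end{proof}

\subsection{Rank and random restrictions}

Let $1\le s<p$. The \emph{leading form} of a polynomial $Q$ of degree at most $s$ is its $s$-fold additive derivative $A(h_1,\dots,h_s)$, a symmetric $s$-linear form. Conversely, every symmetric $A$ is the leading form of $A(x,\dots,x)/s!$. For any $s$-linear form we set
\[ \bias(A)=\E\,e(A(h_1,\dots,h_s))=\P\big(A(h_1,\dots,h_{s-1},\cdot)=0\big). \]
If $A$ is the leading form of $Q$, then $\bias(A)=\|e(Q)\|_{U^s}^{2^s}\ge|\E\,e(Q)|^{2^s}$.

For $s\ge2$ let $\rk A=-\log_p\bias(A)$ be the analytic rank. For $s=1$ let $\rk A$ be the number of non-zero coefficients. In both cases $\rk(A\pm B)\le\rk A+\rk B$; for $s\ge2$ this is a theorem of Lovett \cite{Lovett}. The second formula for the bias holds with any argument placed last. It shows that restricting an argument to a coordinate subspace does not increase the rank, and that restricting it to a single coordinate leaves rank at most $1$. We write $A|_S$ for the restriction of all arguments to $\F_p^S$.

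The proof of the next lemma uses a device of Dinur and Friedgut \cite{DF}.

\begin{lemma}\label{lem:cover}
Let $\cS$ be a family of subsets of $[n]$, closed under taking subsets, with $\mu_\gamma(\cS)\ge\e$, where $\gamma,\e\in(0,1)$. Then there is a partition $[n]=J\cup B_1\cup\dots\cup B_q$, with $|J|$ and $q$ bounded in terms of $s,\gamma,\e$, such that every union of at most $s$ of the $B_a$ lies in $\cS$.
\end{lemma}

\begin{proof}
Put $q=\lceil2s/\gamma\rceil$ and $\eta=\e/(4q^s)$. By the Margulis--Russo formula there is $t\in[\gamma/2,\gamma]$ at which the total influence of $\cS$ is at most $2/\gamma$. Friedgut's junta theorem \cite{Friedgut} then gives a family $\mathcal J$ with $\mu_t(\cS\triangle\mathcal J)\le\eta$, which depends only on a set $J$ of coordinates whose size is bounded in terms of $\gamma,\eta$.

Since $\mu_t(\mathcal J)\ge\e/2$, there is $J'\subset J$ such that a $\mu_t$-random $S\subset J^c$ has $J'\cup S\notin\cS$ with probability at most $2\eta/\e$. By monotonicity, a $\mu_{s/q}$-random subset of $J^c$ lies outside $\cS$ with probability at most $2\eta/\e$. A uniformly random partition of $J^c$ into $q$ parts therefore succeeds with probability at least $1/2$.
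\end{proof}

We deduce that random restrictions preserve high rank. This is known in stronger quantitative forms; see Bri\"et and Castro-Silva \cite{BC}.

\begin{lemma}\label{lem:rank}
If $A$ is $s$-linear and $\P_{S\sim\mu_\gamma}(\rk A|_S\le L)\ge\e$, then $\rk A$ is bounded in terms of $s,\gamma,\e,L$. Consequently, for fixed $s$ and $\gamma$, we have $\E_{S\sim\mu_\gamma}\bias(A|_S)\to0$ as $\rk A\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cover} to $\{S:\rk A|_S\le L\}$. Split $A$ into its restrictions to the products $B_{a_1}\times\dots\times B_{a_s}$ and the terms involving a coordinate in $J$. This gives $\rk A\le q^sL+s|J|$. The second statement follows as $\bias(A|_S)\le p^{-\rk A|_S}$.
\end{proof}

\subsection{The inverse theorem}

Theorem \ref{thm:inverse} follows from $s$ applications of the next proposition.

\begin{proposition}\label{prop:step}
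Let $1\le s<p$ and $\gamma,\e\in(0,1)$, and define $\beta\in(0,1)$ by $(1-\beta)^2=1-\gamma$. There is $\delta>0$ such that, if $|f|\le1$ and $\|f\|_{s+1,\gamma}\ge\e$, then $\|f\,e(-Q)\|_{s,\beta/2}\ge\delta$ for some polynomial $Q$ of degree at most $s$.
\end{proposition}

\begin{proof}
Implicit constants depend only on $p,s,\gamma,\e$. We use the inverse theorem for the Gowers norms \cite{BTZ,TZ}: for $s<p$, a $1$-bounded function on an $\F_p$-space with $U^{s+1}$ norm $\Omega(1)$ has correlation $\Omega(1)$ with $e(Q)$ for some polynomial $Q$ of degree at most $s$.

It provides a set of cells, which we call \emph{rich}, with two properties. A random cell $x+\F_p^S$ with $S\sim\mu_\gamma$ is rich with probability $\Omega(1)$. Each rich cell $V$ carries a polynomial $Q_V$ of degree at most $s$ with $|\E_Vf\,e(-Q_V)|=\Omega(1)$. Let $A_V$ be the leading form of $Q_V$.

We generate $S$ as $W\cup U$, where $W$ and $U$ are independent $\mu_\beta$-random sets. We write $V(U,x)=x+\F_p^{W\cup U}$, and let $U'$ be an independent copy of $U$.

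\medskip\noindent\emph{Step 1: cells through the same point often agree.}
Define $u_S$ to be a unimodular multiple of $e(Q_V)$ on each rich coset $V$ of $\F_p^S$, and $0$ elsewhere. Choose the multiples so that $\E_S\langle f,u_S\rangle=\Omega(1)$. By Cauchy--Schwarz, $\E_W\|\E_Uu_{W\cup U}\|_2^2=\Omega(1)$. Expand the square and average first over the cosets of $\F_p^W$. With $V=V(U,x)$ and $V'=V(U',x)$, this gives
\[ \E\Big[1_{V,V'\text{ rich}}\,\big|\E_{x+\F_p^W}e(Q_V-Q_{V'})\big|\Big]=\Omega(1), \]
and hence
\begin{equation}\label{eq:samepoint}
\E\big[1_{V,V'\text{ rich}}\,\bias(A_V|_W-A_{V'}|_W)\big]=\Omega(1).
\end{equation}

\medskip\noindent\emph{Step 2: cells through independent points often agree.}
Choose $h=(h_1,\dots,h_{s-1})$ uniformly from $(\F_p^W)^{s-1}$. Given $W$ and $h$, colour each pair $(U,x)$ whose cell $V$ is rich by the linear functional $A_V(h,\cdot)$ on $\F_p^W$. For a colour $\ell$, let $g_\ell(x)=\P_U((U,x)\text{ has colour }\ell)$ and $w_\ell=\E g_\ell$. Then \eqref{eq:samepoint} says that $\E_{W,h}\sum_\ell\|g_\ell\|_2^2=\Omega(1)$.

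The colour of $(U,x)$ does not depend on $x_U$. Let $M_U$ denote averaging over $x_U$. By Cauchy--Schwarz and hypercontractivity, there is $r\in(1,2)$ such that
\[ \|g_\ell\|_2^2=\E_{U,x}1_{(U,x)\text{ has colour }\ell}\,M_Ug_\ell(x)\le w_\ell^{1/2}\langle g_\ell,T_{1-\beta}g_\ell\rangle^{1/2}\le w_\ell^{1/2}\|g_\ell\|_r\le w_\ell^{1+\theta}, \]
where $\theta=1/r-1/2$. As $\sum_\ell w_\ell\le1$, Jensen's inequality gives $\sum_\ell w_\ell^{1+\theta}\le(\sum_\ell w_\ell^2)^\theta$. So there is $c=\Omega(1)$ with
\begin{equation}\label{eq:collision}
\E_{W,h}\sum_\ell w_\ell^2\ge c.
\end{equation}

\medskip\noindent\emph{Step 3: a dense family of cells that all agree.}
Consider independent pairs $(U,x)$ and $(U',x')$, with cells $V$ and $V'$. Put $S=W\cup U$ and $S'=W\cup U'$. Call the pairs \emph{far} if both cells are rich and $A_V-A_{V'}$ has rank greater than $L$ on $S\cap S'$.

Given $S,S',x,x'$, the set $W$ is a $\mu_{\beta'}$-random subset of $S\cap S'$, where $\beta'=1/(1+\beta-\beta^2)$. If both cells are rich, the conditional probability that the two pairs receive the same colour is $\E_W\bias(A_V|_W-A_{V'}|_W)$. By Lemma \ref{lem:rank} we can choose $L=O(1)$ so that this is at most $c/20$ whenever the pairs are far.

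Let $\varphi_\ell$ be the probability that two independent members of colour class $\ell$ are far. We have shown that $\E_{W,h}\sum_\ell w_\ell^2\varphi_\ell\le c/20$. Together with \eqref{eq:collision}, this gives
\[ \E_{W,h}\sum_\ell w_\ell^2(1-10\varphi_\ell)\ge c/2. \]
We may therefore fix $W,h,\ell$ with $w_\ell\ge c/2$ and $\varphi_\ell\le1/10$.

Call a member of this colour class, and also its cell, \emph{typical} if it is far from at most a quarter of the class by measure. By Markov's inequality the typical pairs have measure at least $c/4$.

Let $V,V'$ be any two typical cells, cosets of $\F_p^S$ and $\F_p^{S'}$ respectively. At least half of the class is far from neither of them. By subadditivity, $A_V-A_{V'}$ has rank at most $2L$ on $S\cap S'\cap U''$ with probability at least $c/4$ over $U''\sim\mu_\beta$. Lemma \ref{lem:rank} now gives $L'=O(1)$ such that
\begin{equation}\label{eq:agree}
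\rk\big(A_V|_{S\cap S'}-A_{V'}|_{S\cap S'}\big)\le L'\quad\text{for all typical }V,V'.
\end{equation}

\medskip\noindent\emph{Step 4: gluing.}
Apply Lemma \ref{lem:cover} to the family of all subsets of sets $U$ occurring in typical pairs. Its $\mu_\beta$-measure is at least $c/4$. We obtain $J,B_1,\dots,B_q$ and, for each $Y\subset[q]$ of size at most $s$, a typical cell $V_Y$ whose form is defined on $\bigcup_{a\in Y}B_a$.

Define an $s$-linear form $A$ on $\F_p^n$ as follows. Its coefficients on $B_{a_1}\times\dots\times B_{a_s}$ are those of $A_{V_Y}$, where $Y=\{a_1,\dots,a_s\}$. Its coefficients involving $J$ are zero. Then $A$ is symmetric. By \eqref{eq:agree}, every typical cell $V=x+\F_p^S$ satisfies
\[ \rk(A_V-A|_S)\le q^sL'+s|J|=O(1). \]

\medskip\noindent\emph{Step 5: lowering the degree.}
Put $Q(x)=A(x,\dots,x)/s!$ and $g=f\,e(-Q)$. Let $(U,x)$ be typical, with cell $V$, and put $N=Q_V-Q$ on $V$. Then $|\E_Vg\,e(-N)|=\Omega(1)$, and the leading form $B$ of $N$ has rank $O(1)$.

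Let $U_0$ be a $\mu_{1/2}$-random subset of $U$. With probability $\Omega(1)$ we have $\bias(B|_{U_0})=\Omega(1)$. Indeed, for $s\ge2$ this always holds, and for $s=1$ it holds when $U_0$ misses the support of $B$.

On each coset $V_0\subset V$ of $\F_p^{U_0}$, apply the Gowers--Cauchy--Schwarz inequality with $g$ at one vertex and $e(N)$ at all the others. This gives
\[ \bias(B|_{U_0})\,\big|\E_{V_0}g\,e(-N)\big|\le\|g\|_{U^s(V_0)}. \]
Average over $V_0$, $U_0$ and the typical pairs $(U,x)$. Without the restriction to typical pairs, $V_0$ would be a uniformly random coset of $\F_p^{U_0}$ with $U_0\sim\mu_{\beta/2}$. Hence $\|g\|_{s,\beta/2}=\Omega(1)$.
\end{proof}

\subsection{Two applications of the Cauchy--Schwarz inequality}

It remains to prove Lemma \ref{lem:control} and Proposition \ref{prop:equi}. This is where we use the Hilbert cube $b+\{0,a_1\}+\dots+\{0,a_{k-1}\}\subset Z_0$.

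For any $0<\alpha\le|Z_0|^{-m}$ we can generate $d$ as follows. Choose $S\sim\mu_\alpha$, and on $S$ put
\begin{equation}\label{eq:mix}
d_t=(b,\dots,b)+h_{t,1}+\dots+h_{t,k-1},
\end{equation}
where the $h_{t,l}\in\{0,a_l\}^S$ are independent and uniform. Outside $S$, sample the coordinates of $d$ independently from the distribution that makes the overall law uniform on $Z_0^m$.

We use the standard box norm inequality. Suppose that $v_1,\dots,v_D$ are independent, and that each $u_l$ is $1$-bounded and does not depend on $v_l$. Then
\begin{equation}\label{eq:box}
\Big|\E F(v)\prod_lu_l(v)\Big|^{2^D}\le\E\prod_{\omega\in\{0,1\}^D}\mathcal C^{|\omega|}F(v_1^{\omega_1},\dots,v_D^{\omega_D}),
\end{equation}
where $v^0,v^1$ are independent copies of $v$ and $\mathcal C$ denotes conjugation.

Put $\sigma=\sin^2(\pi/p)$. Call a random vector $y\in\F_p^S$ a \emph{step} if it is uniform, or is a non-zero multiple of the difference of two independent uniform elements of $\{0,1\}^S$. For every step and every $\xi\in\F_p^n$,
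\begin{equation}\label{eq:compare}
0\le\E\,e(\xi\cdot y)\le(1-\sigma)^{|S\cap\operatorname{supp}\xi|}=\E\,e(\xi\cdot y'),
\end{equation}
where $y'$ is uniform on $\F_p^{S'}$ for a $\mu_\sigma$-random $S'\subset S$.

Suppose that $G(y_1,\dots,y_D)$ has non-negative Fourier coefficients in each variable whenever the others are fixed. By \eqref{eq:compare}, we may replace independent steps $y_l$ by the vectors $y_l'$, one at a time, without decreasing $\E G$. For the same reason we may then shrink each $S_l'$ to the intersection of all of them. Averaging also over $S\sim\mu_\alpha$, we obtain
\begin{equation}\label{eq:steps}
\E\,G(y_1,\dots,y_D)\le\E_{S'\sim\mu_{\alpha\sigma^D}}\ \E_{y_1,\dots,y_D\in\F_p^{S'}}G(y_1,\dots,y_D).
\end{equation}
This applies to $G=\E_x\Delta_{y_1}\cdots\Delta_{y_D}f(x)$, and to $G=e(A(y_1,\dots,y_D))$ for any multilinear $A$.

\begin{proof}[Proof of Lemma \ref{lem:control}]
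After relabelling, it suffices to bound the average by $\|f_k\|_{k-1,\gamma}$. Take $\alpha=|Z_0|^{-m}$. For each $l<k$ choose $t(l)$ with $c_{l,t(l)}\ne c_{k,t(l)}$, and put $v_l=h_{t(l),l}$. Condition on $S$, on $d$ outside $S$, and on all the other $h_{t,l}$.

The point $\tilde x=x+\sum_lc_{l,t(l)}v_l$ is uniform and independent of $v$, and
\begin{equation}\label{eq:sub}
z^j=\tilde x+\sum_{l<k}(c_{j,t(l)}-c_{l,t(l)})v_l+\text{constant}.
\end{equation}
For $j<k$ this does not involve $v_j$, while for $j=k$ every coefficient is non-zero. Apply \eqref{eq:box} for each $\tilde x$, and average using H\"older's inequality. This bounds $|\E\prod_jf_j(z^j)|^{2^{k-1}}$ by $\E\Delta_{y_1}\cdots\Delta_{y_{k-1}}f_k(x)$ for independent steps $y_l$. By \eqref{eq:steps} we may take $\gamma=\alpha\sigma^{k-1}$.

Now suppose that real functions $\phi_j$ satisfy $\sum_j\phi_j(z^j)=0$ on $R$. Use \eqref{eq:sub} in a single coordinate belonging to $S$, and take the difference in each $v_l$. Then $\phi_k$ is annihilated by a product of difference operators with non-zero steps. Taking Fourier transforms shows that $\phi_k$ is constant, and the same holds for every $\phi_j$.
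\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
We first regularise the polynomials, as in \cite{GT}. Split them into homogeneous parts and discard constants. Suppose that some non-trivial linear combination of the members of degree $s$ has a leading form of bounded rank. If $s=1$, the combination is stable. If $s\ge2$, then it is a bounded sum of products of homogeneous polynomials of lower degree, because bounded analytic rank implies bounded partition rank \cite{Janzer,Mil}. In either case we delete one member occurring in the combination, and in the second case we add these polynomials of lower degree.

The numbers of members of each degree, read from the highest degree down, decrease lexicographically, so the process terminates. We obtain homogeneous polynomials $\Theta_i$ satisfying (i), with degrees $D_i\in[1,k-2]$ and leading forms $A_i$. Every non-trivial combination of the $A_i$ of a given degree has unbounded rank.

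For $\lambda=(\lambda_{ij})\in\F_p^{r\times k}$, consider
\[ \Phi_\lambda(x,d)=\sum_{i,j}\lambda_{ij}\Theta_i(x+c_j\cdot d)=\sum_i\sum_{|\mathbf s|\le D_i}\frac{\lambda_i(\mathbf s)}{\mathbf s!\,(D_i-|\mathbf s|)!}\,A_i\big(x^{D_i-|\mathbf s|},d_1^{s_1},\dots,d_m^{s_m}\big). \]
Here $\mathbf s$ is a multi-index, exponents on the arguments denote repetition, and $\lambda_i(\mathbf s)=\sum_j\lambda_{ij}c_j^{\mathbf s}$. We call the numbers $\lambda_i(\mathbf s)$ with $|\mathbf s|\le D_i$ the \emph{moments}. Let $w=\prod_jg_j(z^j)$, where the $g_j$ are stable and $1$-bounded. We make two claims.
\begin{enumerate}[(a)]
\item If some moment with $\mathbf s\ne0$ is non-zero, then $\E\,e(\Phi_\lambda)u(x)w=0$ for every $1$-bounded measurable $u$.
\item If any moment is non-zero, then $\E\,e(\Phi_\lambda)w=0$.
\end{enumerate}

For (a), choose a non-zero moment $\lambda_i(\mathbf s)$ with $\mathbf s\ne0$ and $D=D_i$ as large as possible. For (b) we may assume that (a) does not apply. We then take $u=1$ and $\mathbf s=0$, and choose $D=D_i$ as large as possible with $\lambda_i(0)\neq0$. In both cases the form $A=\sum_{i:D_i=D}\lambda_i(\mathbf s)A_i$ has unbounded rank.

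Use \eqref{eq:mix} with $\alpha$ small. Resampling $(x,d)$ on $S$ acts on each $z^j$ as the noise defining $T_{1-\alpha}$. By stability we may therefore replace $w$ by its conditional expectation given $S$ and the coordinates outside $S$, with an error that tends to $0$ with $\alpha$. Condition on these data, so that $w$ becomes a constant.

Write $x_S=x_0+x_1+\dots+x_{D-|\mathbf s|}$, with independent uniform summands in $\F_p^S$. Apply \eqref{eq:box} to $F=e(\Phi_\lambda)$ in the $D$ variables $x_1,\dots,x_{D-|\mathbf s|}$ and $h_{t,l}$ with $l\le s_t$, conditioning on the rest. These variables are available because $s_t\le k-2$. In case (a), $u(x)$ does not depend on the $h_{t,l}$, so it is removed.

On taking the difference in all $D$ variables, the terms of $\Phi_\lambda$ with $D_i<D$ vanish. So do those with $D_i>D$, by the choice of $D$. What remains is $\pm A(y_1,\dots,y_D)$ for independent steps $y_l$. By \eqref{eq:steps}, the $2^D$th power of the modulus of our average is at most $\E_{S'\sim\mu_{\alpha\sigma^D}}\bias(A|_{S'})$, which is $0$ by Lemma \ref{lem:rank}. Letting $\alpha\to0$ proves both claims.

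Let $\Lambda$ be the subspace of those $\lambda$ whose moments all vanish. For $\lambda\in\Lambda$, the polynomial $\Phi_\lambda$ vanishes on all of $\F_p^n\times(\F_p^n)^m$. So every vector $(\Theta(x'+c_j\cdot d'))_j$ lies in $\Lambda^\perp$. By (b) and Fourier inversion, $(\Theta(z^j))_j$ is uniform on $\Lambda^\perp$ and independent of the stable functions of the $z^j$. This proves (ii).

For (iii), fix $j$. Replacing $x$ by $x-c_j\cdot d$, we may assume that $c_j=0$, so that $z^j=x$; the claims apply equally to the new coefficients. Let $\mathcal E$ be the event in (iii), and expand the indicator of its conditions on $\Theta$ in the characters $e(\Phi_\lambda)$. Apply (a) with $w=1_{z_I=y}$. The only terms that contribute to $\E\,u(x)1_{\mathcal E}$ are those in which $\Phi_\lambda$ is a function of $\Theta(x)$. So there is a function $\psi$ such that
\[ \E\,u(x)1_{\mathcal E}=\E\big[u(x)\psi(\Theta(x))\mid x_I=y^j\big]\quad\text{for all bounded }u. \]
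Thus the density of $x$ given $\mathcal E$ is a function of $(\Theta(x),x_I)$. It is supported where this pair equals $(a_j,y^j)$, and so is constant there.
\end{proof}

\section{Further discussion}\label{sec:further}

Theorem \ref{thm:ap} and Example \ref{ex:small} settle the case in which $Z_0$ is an interval, but they leave a gap for general sets. We used the Hilbert cube only in the last subsection, and we do not know how to dispense with it.

\begin{question}
Does Theorem \ref{thm:ap} hold for every $Z_0\subset\F_p$ with $|Z_0|\ge k$?
\end{question}

When $|Z_0|<k$, Example \ref{ex:small} rules out the conclusion about cylinders, but it does not rule out a removal lemma. Our arguments do not cover this range. Both Lemma \ref{lem:hit} and Lemma \ref{lem:control} fail there because of embeddings into $\R$, and we do not resolve H\k{a}z\l{}a's question in full.

\begin{question}
Is there a removal lemma for four-term progressions with common difference in $\{0,1\}^n$?
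\end{question}

Finally, our proofs give no explicit value for $C$ in Theorem \ref{thm:ap}. It would be interesting to know whether it can be polynomial in $1/\e$, whatever the dependence of $\delta$ on $\e$ may be.

\end{document}
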